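\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\im}{Im}
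\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Complex conjugation and a modular symbol]{Complex conjugation in automorphic Galois representations, via a modular symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Caraiani and Le Hung that the Galois representations attached to regular algebraic cusp forms and to mod $p$ cohomology classes for $\GL_n$ over a totally real field are odd. An elementary intersection computation with one modular symbol replaces the study of the Borel--Serre boundary and the induction on $n$.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof that, in the Galois representations coming from the cohomology of $\GL_n$ over a totally real field $F$, the eigenvalues of complex conjugation are divided as evenly as possible between $+1$ and $-1$.

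For essentially self-dual cusp forms, Taylor~\cite{Taylor} proved this when the Galois representation is irreducible of odd dimension. Ta\"ibi~\cite{Taibi} removed the irreducibility hypothesis and treated most even-dimensional cases. Without self-duality, the Galois representations were constructed by Harris, Lan, Taylor and Thorne~\cite{HLTT} and by Scholze~\cite{Scholze}, whose method also covers torsion classes. Caraiani and Le Hung~\cite{CLH} then proved the two theorems below by carrying Ta\"ibi's result through the stages of Scholze's construction.

Fix a prime $p$, an isomorphism $\C\simeq\Qbar$ and a complex conjugation $c\in\mathrm{Gal}(\overline F/F)$. We write $\A$ and $\A_f$ for the ad\`eles and finite ad\`eles of $F$, and $F_\infty=F\otimes_\Q\R$. Let $S$ be a finite set of finite places containing those above $p$, and $G_{F,S}$ the Galois group of the maximal extension unramified at the finite places outside $S$. For $v\notin S$, let $\Frob_v$ be a geometric Frobenius element and $q_v$ the order of the residue field.

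A regular $L$-algebraic cuspidal automorphic representation $\pi$ of $\GL_n(\A)$, unramified outside $S$, has a continuous semisimple representation $\sigma_\pi:G_{F,S}\to\GL_n(\Qbar)$ such that the eigenvalues of $\sigma_\pi(\Frob_v)$ are the Satake parameters of $\pi_v$ for $v\notin S$ \cite[Corollary V.4.2]{Scholze}.

\begin{thm}\label{thm:cusp}
For every such $\pi$, the trace of $\sigma_\pi(c)$ is $0$ for even $n$ and $\pm1$ for odd $n$.
\end{thm}

To state the result for torsion classes, let $\cC\subset\Sym_n(F_\infty)$ be the cone of totally positive definite symmetric matrices. The group $\GL_n(F_\infty)$ acts transitively on $\cC$ by $y\mapsto ay\,\tp a$, and the stabilizers are its maximal compact subgroups. Let $K=K_S\prod_{v\notin S}\GL_n(\cO_{F_v})$ be a compact open subgroup of $\GL_n(\A_f)$ which is \emph{sufficiently small}, meaning that the groups $\GL_n(F)\cap gKg^{-1}$ are torsion-free. Put
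\[
Y_K=\GL_n(F)\backslash\bigl(\cC\times\GL_n(\A_f)/K\bigr),\qquad X_K=Y_K/\R_{>0},
\]
where $\R_{>0}$ acts by dilation on $\cC$. Then $X_K$ is the usual locally symmetric space, and $Y_K\to X_K$ is a homotopy equivalence. The Hecke algebra
\[
\T=\bigotimes_{v\notin S}\Z_p[\GL_n(F_v)/\!/\GL_n(\cO_{F_v})]
\]
acts compatibly on their cohomology. In terms of the Satake parameters $\alpha_1,\dots,\alpha_n$ at $v$, define polynomials in $\T[X]$ by
\[
P_v(X)=\prod_{i=1}^n(1-\beta_iX),\qquad P_v^\vee(X)=\prod_{i=1}^n(1-\beta_i^{-1}X),\qquad \beta_i=q_v^{(n+1)/2}\alpha_i.
\]
A system of eigenvalues $\psi:\T\to\Fbar$ occurring in $H^*(X_K,\Fbar)$ has a continuous semisimple representation $\sigma_\psi:G_{F,S}\to\GL_n(\Fbar)$ with $\det(1-X\sigma_\psi(\Frob_v))=\psi(P_v)$ for $v\notin S$ \cite[Corollary V.4.3]{Scholze}.

\begin{thm}\label{thm:torsion}
For every such $\psi$,
\[
\det(1-X\sigma_\psi(c))=(1-X)^{\lfloor n/2\rfloor}(1+X)^{\lceil n/2\rceil}.
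\]
\end{thm}

As in~\cite{CLH}, the proof passes through $\Sp_{2n}$. The new ingredient is Proposition~\ref{prop:split}: with any coefficient ring, the \emph{whole} compactly supported cohomology of $Y_K$ embeds Hecke-equivariantly in that of the Hilbert--Siegel variety of the same principal level. The embedding is an Eisenstein series of cochains, and a left inverse is restriction to the imaginary axis $\I\cC$ of the Siegel half-space. For $\mathrm{SL}_2/\Q$ this says that the geodesic from $0$ to $\infty$ crosses a high horocycle around $\infty$ exactly once, provided the two cusps are inequivalent. In general it comes down to one use of the Cauchy--Schwarz inequality.

In \cite{Scholze} and \cite{CLH} only the interior cohomology of $X_K$ is transferred to $\Sp_{2n}$. The rest is reached by induction on $n$, through the strata of the Borel--Serre boundary, and the information about $c$ is carried along by determinants with values in Hecke algebras modulo nilpotent ideals. None of this is needed here. We also need no structure theory for completed Hecke algebras, because we follow a single sequence of Hecke operators, at places whose Frobenius elements converge to $c$. The representations $\sigma_\pi$ and $\sigma_\psi$ enter only in the last step, through their defining property.

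\begin{rem}
Besides the existence of the Galois representations, we quote three deep results, all of which are also inputs to~\cite{CLH}: Scholze's interpolation theorem, Arthur's transfer from $\Sp_{2n}$, and Ta\"ibi's theorem for self-dual forms. In particular we do not reprove the self-dual case. The weighted fundamental lemma, on which \cite{Arthur} was conditional, is the subject of the recent preprint~\cite{HD}.
\end{rem}

Section~\ref{sec:cusp} states these inputs and draws their consequence for $\Sp_{2n}$. Section~\ref{sec:symbol} constructs the embedding. Section~\ref{sec:cc} proves both theorems at once, for all $p$.

\subsection{Earlier work}
The reduction to Ta\"ibi's theorem by way of $\Sp_{2n}$ is due to Caraiani and Le Hung, and Lemma~\ref{lem:cusp}, with the proof we include, is essentially their Lemma~4.3. The use of the Hochschild--Serre spectral sequence in Section~\ref{sec:cc} is standard; compare \cite[\S V.4]{Scholze}. The idea of intersecting the cycle of a Levi subgroup with the compact cycle of a unipotent radical comes from Ash~\cite{Ash} and Ash and Borel~\cite{AB}, who used it to show that such cycles are nonzero. Our map $E$ is a cochain version of the classical pseudo-Eisenstein series. We have not found Proposition~\ref{prop:split} in the literature. Clozel~\cite{Clozel20} extends Scholze's boundary argument to other maximal parabolic subgroups, and the recent work~\cite{AHTW} still proceeds by interior cohomology and induction on $n$.

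\section{Cusp forms and completed cohomology}\label{sec:cusp}

Let $G=\Sp_{2n}$ over $F$, acting as usual on the half-space $\fH=\Sym_n(F_\infty)+\I\cC$. Fix an integer $N\geq3$ prime to $p$, and let $S$ be the set of places dividing $Np$. For $r\geq0$, let $\wt K_r\subset G(\widehat\cO_F)$ be the principal congruence subgroup of level $Np^r$, and put
\[
\wt Y_r=G(F)\backslash\bigl(\fH\times G(\A_f)/\wt K_r\bigr).
\]
Let $\wt\T$ be the spherical Hecke algebra of $G$ away from $S$, with coefficients in $\Z_p$. For $v\notin S$, let $\wt P_v(X)\in\wt\T[X]$ be the polynomial whose value on an unramified representation with Satake parameter $s\in\mathrm{SO}_{2n+1}$ is $\det(1-Xs)$. Let $S_k(r)$ be the space of holomorphic cusp forms of parallel scalar weight $k$ and level $\wt K_r$, viewed over $\Qbar$. It has a finite basis of $\wt\T$-eigenforms.

Here are the three results we quote.

\begin{thm}[{Scholze \cite[Theorem IV.3.1]{Scholze}}]\label{thm:scholze}
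Give $\wt\T$ the weakest topology for which the maps $\wt\T\to\End(S_k(r))$, for $k>n$ and $r\geq0$, are continuous, the targets having their $p$-adic topology. Then for each $m\geq1$, every element of $\varinjlim_rH^*_c(\wt Y_r,\Z/p^m)$ has open annihilator in $\wt\T$.
\end{thm}

\begin{thm}[{Arthur \cite[Theorem 1.5.2]{Arthur}, in the form used in \cite[\S V.1]{Scholze}}]\label{thm:arthur}
Let $f\in S_k(r)$ be an eigenform, with $k>n$. There are self-dual cuspidal automorphic representations $\Pi_i$ of $\GL_{n_i}(\A)$, unramified outside $S$, and integers $l_i\geq1$ with $\sum n_il_i=2n+1$, such that the isobaric sum of the representations
\[
\Pi_i|\det|^{(l_i-1)/2},\ \Pi_i|\det|^{(l_i-3)/2},\ \dots,\ \Pi_i|\det|^{(1-l_i)/2}
\]
over all $i$ has the Satake parameter of $f$ at each $v\notin S$, and has infinitesimal character $\{0,\pm(k-1),\dots,\pm(k-n)\}$ at each real place.
\end{thm}

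\begin{thm}[{Ta\"ibi, a special case of \cite[Theorem A]{Taibi}}]\label{thm:taibi}
If $\Pi$ is a regular $L$-algebraic cuspidal automorphic representation of a general linear group over $F$ and $\Pi\simeq\Pi^\vee$, then $|\tr\sigma_\Pi(c)|\leq1$.
\end{thm}

Put
\[
Q(X)=(1-X^2)^n\bigl(1-(-1)^nX\bigr).
\]

\begin{lem}\label{lem:cusp}
Let $f\in S_k(r)$ be an eigenform with $k>n$ and eigenvalues $\lambda:\wt\T\to\Qbar$. There is a continuous representation $\rho:G_{F,S}\to\GL_{2n+1}(\Qbar)$ with $\det(1-X\rho(\Frob_v))=\lambda(\wt P_v)$ for $v\notin S$ and $\det(1-X\rho(c))=Q(X)$.
\end{lem}

\begin{proof}
The infinitesimal character in Theorem~\ref{thm:arthur} consists of distinct integers. So $\Pi_i|\det|^{(l_i-1)/2}$ is regular $L$-algebraic; let $\sigma_i$ be its Galois representation. With $\chi$ the cyclotomic character, put
\[
\rho=\bigoplus_i\rho_i,\qquad \rho_i=\sigma_i\otimes(1\oplus\chi^{-1}\oplus\dots\oplus\chi^{1-l_i}).
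\]
This has the required Frobenius polynomials.

If $l_i$ is even, then $\tr\rho_i(c)=0$ because $\chi(c)=-1$. If $l_i$ is odd, then $\Pi_i$ is itself regular $L$-algebraic and $\tr\rho_i(c)=\pm\tr\sigma_{\Pi_i}(c)$. By Theorem~\ref{thm:taibi} and parity, this is $0$ for even $n_i$ and $\pm1$ for odd $n_i$. The $n_il_i$ entries of the infinitesimal character belonging to the index $i$ are symmetric about $0$, so they include $0$ exactly when $n_il_i$ is odd. This happens for exactly one $i$, and hence $\tr\rho(c)=\pm1$.

Finally $\det\rho=1$ by the Chebotarev density theorem, so the eigenvalue $-1$ of $\rho(c)$ has even multiplicity. This determines the sign.
\end{proof}

By the Chebotarev density theorem, we may fix places $v_1,v_2,\ldots\notin S$ and Frobenius elements at them such that
\[
\Frob_{v_j}\longrightarrow c\quad\text{in }G_{F,S}.
\]
A \emph{test sequence} is the sequence $(t_j)$ in $\wt\T$ formed by the coefficients of one fixed power of $X$ in the polynomials $\wt P_{v_j}(X)-Q(X)$.

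\begin{prop}\label{prop:siegel}
Let $(t_j)$ be a test sequence. Each element of $\varinjlim_rH_c^*(\wt Y_r,\Z/p^m)$ is killed by $t_j$ for all large $j$.
\end{prop}

\begin{proof}
For $\lambda$ and $\rho$ as in Lemma~\ref{lem:cusp}, continuity of $\rho$ gives $\lambda(t_j)\to0$. Using a basis of eigenforms, we see that $t_j\to0$ in $\End(S_k(r))$ for all $k>n$ and $r\geq0$. Now apply Theorem~\ref{thm:scholze}.
\end{proof}

\section{The modular symbol of the Siegel Levi subgroup}\label{sec:symbol}

Write elements of $G$ in $n\times n$ blocks $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. Let $P=UM$ be the parabolic subgroup $C=0$, with unipotent radical $U\simeq\Sym_n$. We identify its Levi subgroup $M$ with $\GL_n$ by $a\mapsto\diag(a,\tp a^{-1})$. The map $\im:\fH\to\cC$ is $P(F_\infty)$-equivariant, with $U$ acting trivially on $\cC$.

Let $K_r\subset\GL_n(\widehat\cO_F)$ be the principal congruence subgroup of level $Np^r$, and put $Y_r=Y_{K_r}$. The group $K_r$ is both $\wt K_r\cap M(\A_f)$ and the image of $\wt K_r\cap P(\A_f)$ in $M(\A_f)$. The modular symbol we use is the map
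\[
\iota:Y_r\longrightarrow\wt Y_r,\qquad (y,a)\longmapsto(\I y,a).
\]
It commutes with the transition maps as $r$ varies.

\begin{lem}\label{lem:proper}
The map $\iota$ is proper.
\end{lem}

\begin{proof}
The spaces $Y_r$ and $\wt Y_r$ are quotients of $M(F)\backslash M(\A)$ and $G(F)\backslash G(\A)$ by compact groups. So it suffices to show that $M(\A)\cap G(F)\Omega$ is compact modulo $M(F)$ for every compact $\Omega\subset G(\A)$.

The group $M$ is the centralizer in $G$ of $e=\diag(1_n,-1_n)$. If $\gamma\in G(F)$ and $\gamma M(\A)$ meets $\Omega$, then $\gamma e\gamma^{-1}$ lies in the finite set $\Mat_{2n}(F)\cap\{\omega e\omega^{-1}:\omega\in\Omega\}$. Hence such $\gamma$ lie in finitely many cosets $\gamma_iM(F)$, and $M(\A)\cap G(F)\Omega$ is the union of the sets $M(F)\bigl(M(\A)\cap\gamma_i^{-1}\Omega\bigr)$.
\end{proof}

Let $\cS:\wt\T\to\T$ be the unnormalized Satake homomorphism. Explicitly, the Iwasawa decomposition lets us write a double coset at $v\notin S$ as $\coprod_bu_ba_bG(\cO_{F_v})$ with $u_b\in U(F_v)$ and $a_b\in M(F_v)$. Its image under $\cS$ is the sum of the characteristic functions of the cosets $a_bM(\cO_{F_v})$. Thus the eigenvalue of $\cS(t)$ on an unramified representation $\pi_v$ is the eigenvalue of $t$ on the unnormalized induction of $\pi_v$. As the modulus character of $P$ is $|\det|^{n+1}$, this is the normalized induction of $\pi_v|\det|^{-(n+1)/2}$. Therefore
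\begin{equation}\label{eq:satake}
\cS(\wt P_v)=(1-X)P_v(X)P_v^\vee(X).
\end{equation}

\begin{prop}\label{prop:split}
For every $r\geq0$ and every $\Z_p$-algebra $\Lambda$ there is a linear map
\[
E:H^*_c(Y_r,\Lambda)\longrightarrow H^*_c(\wt Y_r,\Lambda)
\]
such that $t\circ E=E\circ\cS(t)$ for all $t\in\wt\T$, and $\iota^*\circ E=\mathrm{id}$.
\end{prop}

The map $\iota^*$ is not claimed to commute with Hecke operators. The ring $\Z_p$ appears only because our Hecke algebras are defined over it.

\begin{proof}
Since $N\geq3$, the group $M(F)$ acts freely and properly on $\cC\times M(\A_f)/K_r$. So a singular cochain on $Y_r$ is a $\Lambda$-valued function $\phi(\tau,a)$ of a singular simplex $\tau$ in $\cC$ and an element $a\in M(\A_f)$, invariant under $M(F)$ on the left and under $K_r$ on the right. Hecke operators act by right translation in $a$. We say that $\phi$ is \emph{supported on} $\Omega\subset\cC\times M(\A_f)$ if $\phi(\tau,a)=0$ unless $|\tau|\times\{a\}$ meets $M(F)\Omega$, where $|\tau|$ is the image of $\tau$. The cochains supported on some compact set compute $H_c^*(Y_r,\Lambda)$. The same description applies to $\wt Y_r$.

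\smallskip
\emph{Construction of $E$.} Let $\phi$ be supported on a compact set $\Omega$. For a simplex $\tau$ in $\fH$ and $g\in G(\A_f)$, put
\[
\phi^\sharp(\tau,g)=
\begin{cases}
\phi(\im\tau,a)&\text{if } g=uak,\ u\in U(\A_f),\ a\in M(\A_f),\ k\in\wt K_r,\\
0&\text{if } g\notin P(\A_f)\wt K_r.
\end{cases}
\]
This is well defined, left invariant under $P(F)$ and right invariant under $\wt K_r$. Define
\[
(E\phi)(\tau,g)=\sum_{\gamma\in P(F)\backslash G(F)}\phi^\sharp(\gamma\tau,\gamma g).
\]
Choose a compact subset $\Theta$ of $U(\A)=\Sym_n(F_\infty)\times U(\A_f)$ with $U(F)\Theta=U(\A)$. Then $\phi^\sharp(\tau,g)=0$ unless $|\tau|\times\{g\}$ meets $P(F)\Omega'$, where $\Omega'$ is the compact set
\[
\Omega'=\{(x+\I y,uak):(x,u)\in\Theta,\ (y,a)\in\Omega,\ k\in\wt K_r\}.
\]
Since $G(F)$ acts properly on $\fH\times G(\A_f)$, the sum defining $E\phi$ is finite. The cochain $E\phi$ is supported on $\Omega'$, and $E$ visibly commutes with the coboundary.

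\smallskip
\emph{Hecke equivariance.} Let $t$ be the double coset $\coprod_bu_ba_bG(\cO_{F_v})$. Then $t\phi^\sharp=(\cS(t)\phi)^\sharp$. Indeed, both sides are right $\wt K_r$-invariant. Both vanish for $g$ outside $P(\A_f)\wt K_r$, because this set is stable under right multiplication by $G(F_v)$. At $(\tau,ua)$ both equal $\sum_b\phi(\im\tau,aa_b)$. Summing over $\gamma$ gives $tE\phi=E\cS(t)\phi$.

\smallskip
\emph{Restriction to the modular symbol.} Represent a given class by a cocycle $\phi$ supported on a product $\Omega_\infty\times\Omega_f$ of compact sets. Let
\[
\mathcal L=\Mat_n(F)\cap\bigcup_{a_0\in\Omega_f}\tp a_0^{-1}\Mat_n(\widehat\cO_F)\,a_0^{-1}.
\]
The elements of $\mathcal L$ have bounded denominators. So there is $\varepsilon>0$ such that an element of $\mathcal L$ is zero if all its entries have absolute value less than $\varepsilon$ at all real places. The dilations of $Y_r$ are properly homotopic to the identity. We may therefore dilate $\phi$ and $\Omega_\infty$, changing neither the class nor $\Omega_f$, so that
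\begin{equation}\label{eq:high}
\tr(y_0^{-1})<\varepsilon\quad\text{at every real place, for all }y_0\in\Omega_\infty.
\end{equation}
We claim that now $(E\phi)(\I\tau,a)=\phi(\tau,a)$ for all simplices $\tau$ in $\cC$ and all $a\in M(\A_f)$. This will finish the proof.

The trivial coset contributes $\phi(\tau,a)$ to the sum. Suppose that the term of $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in G(F)$ is nonzero; we must show that $C=0$. After multiplying $\gamma$ on the left by an element of $M(F)$, we have
\[
\gamma a=ua_0k,\qquad \im\gamma(\I y)=y_0
\]
for some $u\in U(\A_f)$, $a_0\in\Omega_f$, $k\in\wt K_r$, $y\in|\tau|$ and $y_0\in\Omega_\infty$.

If $(C_k,D_k)$ is the bottom row of $k$, the first equation gives
\[
C=\tp a_0^{-1}\,C_k\,a^{-1},\qquad D=\tp a_0^{-1}\,D_k\,\tp a .
\]
As $D_k\equiv1\pmod N$, the matrix $D$ is invertible at the places dividing $N$, hence invertible over $F$. Moreover $a$ cancels in the product
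\[
C\,\tp D=\tp a_0^{-1}\,(C_k\,\tp D_k)\,a_0^{-1},
\]
so $C\,\tp D\in\mathcal L$.

For the second equation we use the standard identity
\[
(\im\gamma z)^{-1}=(Cz+D)(\im z)^{-1}\,{}^t(C\bar z+D).
\]
Taking $z=\I y$ and using $C\,\tp D=D\,\tp C$, we get
\[
y_0^{-1}=Cy\,\tp C+Dy^{-1}\,\tp D.
\]
Fix a real place. Each entry of $C\,\tp D$ is the inner product of a row of $Cy^{1/2}$ with a row of $Dy^{-1/2}$. By the last formula, all these rows have squared length at most $\tr(y_0^{-1})$. By the Cauchy--Schwarz inequality and \eqref{eq:high}, the entries of $C\,\tp D$ have absolute value less than $\varepsilon$. Hence $C\,\tp D=0$, and so $C=0$.
\end{proof}

\section{Complex conjugation for $\GL_n$}\label{sec:cc}

Let $K\subset\GL_n(\widehat\cO_F)$ be a sufficiently small open subgroup containing $K_r$ for large $r$. A $K$-module $V$ on which $K^S=\prod_{v\notin S}\GL_n(\cO_{F_v})$ acts trivially defines local systems on $Y_K$ and $X_K$, with an action of $\T$ on their cohomology. Cochains are now $V$-valued functions satisfying $\phi(\tau,ak)=k^{-1}\phi(\tau,a)$ for $k\in K$. Put $d=\dim\cC$.

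\begin{prop}\label{prop:nilp}
Let $V$ be a finite free $\Z/p^m$-module with an action of $K$ that is trivial on $K_r$ for large $r$. Let $(t_j)$ be a test sequence and $s_j=\cS(t_j)$. Then $s_j^{d+1}$ kills $H_c^*(Y_K,V)$ and $H^*(X_K,V)$ for all large $j$.
\end{prop}

\begin{proof}
First let $\xi\in H_c^*(Y_r,\Z/p^m)$. By Proposition~\ref{prop:siegel}, for each large $j$ the class $t_jE\xi=E(s_j\xi)$ pulls back to zero on some $\wt Y_{r'}$. Restricting along $\iota$, we find that $\iota^*E(s_j\xi)=s_j\xi$ pulls back to zero on $Y_{r'}$. Thus each element of $\varinjlim_rH^*_c(Y_r,\Z/p^m)$ is killed by $s_j$ for all large $j$.

Next, take the direct limit of the Hochschild--Serre spectral sequences of the finite Galois coverings $Y_r\to Y_K$. This is a spectral sequence of $\T$-modules
\[
E_2^{ab}=\varinjlim_rH^a\bigl(K/K_r,\,H_c^b(Y_r,\Z/p^m)\otimes V\bigr)\ \Longrightarrow\ H_c^{a+b}(Y_K,V).
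\]
A cocycle on $K/K_r$ takes finitely many values, so each element of $E_2^{ab}$ is killed by $s_j$ for all large $j$. The group $H_c^i(Y_K,V)$ is finite, vanishes for $i>d$, and has a filtration with $i+1$ graded pieces that are subquotients of the $E_2^{ab}$. Hence it is killed by $s_j^{d+1}$ for large $j$.

The statement for $H^*(X_K,V)=H^*(Y_K,V)$ follows by Poincar\'e duality, once we account for orientations. Define a character $\eta:\GL_n(\A_f)\to\Z_p^\times$ by
\[
\eta(a)=\bigl(|\det a|_{\A_f}\cdot\mathrm{N}_{F\otimes\Q_p/\Q_p}(\det a_p)\bigr)^{-(n+1)}.
\]
For $\gamma\in\GL_n(F)$ we have $\eta(\gamma)=\mathrm{sgn}(\mathrm N_{F/\Q}\det\gamma)^{n+1}$, which is the sign by which $\gamma$ acts on the orientation of $\cC$. Let $V'=V^\vee\otimes\eta|_K$; it satisfies the hypotheses of the proposition. The cup product of a $V$-valued and a $V'$-valued cochain, multiplied by the function $\eta(a)$, is then a cochain on $Y_K$ with values in the orientation sheaf. Integration gives a perfect pairing
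\[
H^i(Y_K,V)\times H_c^{d-i}(Y_K,V')\longrightarrow\Z/p^m .
\]
For $h\in\GL_n(F_v)$ with $v\notin S$, the adjoint of $[KhK]$ is
\[
\eta(h)^{-1}[Kh^{-1}K]=|\det h|_v^{n+1}[Kh^{-1}K].
\]
On Satake parameters this is the substitution $\alpha_i\mapsto q_v^{-(n+1)}\alpha_i^{-1}$, that is, $\beta_i\mapsto\beta_i^{-1}$. It exchanges $P_v$ and $P_v^\vee$, so $s_j$ is self-adjoint by~\eqref{eq:satake}. Now apply the compactly supported case to $V'$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cusp} and~\ref{thm:torsion}]
In Theorem~\ref{thm:torsion} we are given $K$ and $\psi$, and we put $\sigma=\sigma_\psi$.

In Theorem~\ref{thm:cusp} we may twist $\pi$ by a character of order at most $2$, since this changes $\sigma_\pi(c)$ at most by a sign. After such a twist, the eigenvalues $\psi:\T\to\Qbar$ of the cohomological representation $\pi|\det|^{(n+1)/2}$ occur in $H^*(X_K,L)\otimes_{\Z_p}\Qbar$ for some $S$ and $K$ (see \cite[\S3.5]{Clozel90} and the proof of \cite[Corollary V.4.2]{Scholze}). Here $L$ is a $\Z_p$-lattice in an algebraic representation of $\mathrm{Res}_{F/\Q}\GL_n$ over a finite extension of $\Q_p$, stable under $K$ acting through its component at $p$. We put $\sigma=\sigma_\pi$.

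In both cases we may conjugate $K$ into $\GL_n(\widehat\cO_F)$ and enlarge $S$. So we may assume that $S$ is the set of places dividing $Np$, with $N\geq3$ prime to $p$, and that $K\supset K_r$ for large $r$. For $v\notin S$ we have
\begin{equation}\label{eq:frob}
\psi(P_v)=\det(1-X\sigma(\Frob_v)),\qquad \psi(P_v^\vee)=\det(1-X\sigma(\Frob_v)^{-1}).
\end{equation}

We claim that $\psi(\cS(t_j))\to0$ for every test sequence $(t_j)$, where $\Fbar$ has the discrete topology. In the torsion case this is Proposition~\ref{prop:nilp} for $V=\Z/p$. In the cuspidal case, $H=H^*(X_K,L)$ is a finitely generated $\Z_p$-module and $H/p^m$ injects into $H^*(X_K,L/p^m)$. So for each $m$ the proposition gives $\cS(t_j)^{d+1}H\subset p^mH$ for large $j$, and therefore $|\psi(\cS(t_j))|^{d+1}\leq p^{-m}$. As $d$ does not depend on $m$, the claim follows.

By \eqref{eq:satake}, the claim says that $(1-X)\,\psi(P_{v_j})\,\psi(P_{v_j}^\vee)\to Q(X)$. Since $\sigma$ is continuous and $\Frob_{v_j}\to c=c^{-1}$, the formulas \eqref{eq:frob} now give
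\[
(1-X)\det(1-X\sigma(c))^2=(1-X^2)^n\bigl(1-(-1)^nX\bigr).
\]
Over a field, a polynomial with constant term $1$ is determined by its square. Hence
\[
\det(1-X\sigma(c))=(1-X)^{\lfloor n/2\rfloor}(1+X)^{\lceil n/2\rceil},
\]
which proves both theorems.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHTW} L.~A'Campo, B.~Hevesi, J.~A.~Thorne and D.~Whitmore, \emph{Local-global compatibility of automorphic Galois representations over CM fields at $p$}, arXiv:2607.11763.

\bibitem{Arthur} J.~Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem{Ash} A.~Ash, \emph{Non-square-integrable cohomology of arithmetic groups}, Duke Math. J. 47 (1980), 435--449.

\bibitem{AB} A.~Ash and A.~Borel, \emph{Generalized modular symbols}, in: Cohomology of arithmetic groups and automorphic forms, Lecture Notes in Math. 1447, Springer, 1990, 57--75.

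\bibitem{CLH} A.~Caraiani and B.~V.~Le Hung, \emph{On the image of complex conjugation in certain Galois representations}, Compos. Math. 152 (2016), 1476--1488; arXiv:1409.2158.

\bibitem{Clozel90} L.~Clozel, \emph{Motifs et formes automorphes: applications du principe de fonctorialit\'e}, in: Automorphic forms, Shimura varieties, and $L$-functions, Vol.~I, Academic Press, 1990, 77--159.

\bibitem{Clozel20} L.~Clozel, \emph{On the Eisenstein functoriality in cohomology for maximal parabolic subgroups}, arXiv:2006.08474.

\bibitem{HD} C.~Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

\bibitem{HLTT} M.~Harris, K.-W.~Lan, R.~Taylor and J.~Thorne, \emph{On the rigid cohomology of certain Shimura varieties}, Res. Math. Sci. 3 (2016), Paper No.~37.

\bibitem{Scholze} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. (2) 182 (2015), 945--1066; numbering as in arXiv:1306.2070.

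\bibitem{Taibi} O.~Ta\"ibi, \emph{Eigenvarieties for classical groups and complex conjugations in Galois representations}, Math. Res. Lett. 23 (2016), 1167--1220; arXiv:1203.0225.

\bibitem{Taylor} R.~Taylor, \emph{The image of complex conjugation in $l$-adic representations associated to automorphic forms}, Algebra Number Theory 6 (2012), 405--435.

\end{thebibliography}
\end{document}
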